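\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\w{\wedge}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[The Brian\c con-Skoda theorem by interpolation]
{The Brian\c con-Skoda theorem and its variations by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Ok_n$ be the ring of germs of holomorphic functions at $0\in\C^n$.
For a tuple $f$ of germs, write $(f)$ for the ideal it generates and $|f|$ for
its pointwise Euclidean norm. Brian\c con and Skoda, \cite{BS}, found that
membership in a power of $(f)$ is forced by a size condition near the origin.

\begin{thm}[Brian\c con-Skoda]\label{bs}
Let $f$ be an $m$-tuple in $\Ok_n$ and let $r\ge1$. Every $\phi\in\Ok_n$ with
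$|\phi|\le C|f|^{\min(m,n)+r-1}$ lies in $(f)^r$.
\end{thm}

In this note we prove the theorem by Lagrange interpolation in the fibres of a
linear projection. The interpolating function is a finite sum, and a change of
variables shows that it has no poles. We need only the basic local theory of
analytic sets and Riemann's theorem on removable singularities.

The first proof depends on Skoda's $L^2$-division theorem, \cite{Sk}.
Algebraic proofs were given by Lipman and Teissier, \cite{LT}, through duality,
and by Lipman and Sathaye, \cite{LS}, through their Jacobian theorem. The tight
closure proof, \cite{HH}, takes a few lines in characteristic $p$, but must then
be transferred to characteristic zero, cf.\ \cite{Sch}. The proofs by residue
currents in \cite{BGVY} and \cite{A} use resolution of singularities.

The simplest proofs for $\Ok_n$ known to us are those in \cite{Sz} and
\cite{MMRS}. Sznajdman, \cite{Sz}, regularizes Berndtsson's weighted integral
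formula and controls the limit by Chern-Levine-Nirenberg inequalities. Ma,
McDonald, R.G., and Schwede, \cite{MMRS}, use an exact Buchsbaum-Eisenbud complex
on a blow-up, and descend by a splitting in the derived category that comes
from the pseudo-rationality of regular rings. Both handle $m>n$ by passing
to a reduction of the ideal. The proof below uses none of these tools, and it
treats all $m$, $n$, and $r$ at once. Unlike the algebraic proofs, it is
confined to the holomorphic setting.

The method also gives the three variations found by Andersson, \cite{A}.
The first two concern products of ideals.

\begin{thm}[Andersson]\label{prod}
For $j=1,\ldots,r$ let $f_j$ be an $m_j$-tuple in $\Ok_n$. A germ $\phi$ lies in
$(f_1)\cdots(f_r)$ provided that
$$
|\phi|\le C|f_1|^{s_1}\cdots|f_r|^{s_r}
$$
for all integers $1\le s_j\le m_j$ with $s_1+\cdots+s_r\le n+r-1$.
\end{thm}

\begin{thm}[Andersson]\label{ci}
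With $f_j$ as above, suppose that their common zero set has codimension
$m_1+\cdots+m_r$ at $0$. Then $\phi$ lies in $(f_1)\cdots(f_r)$ provided that
$|\phi|\le C|f_j|^{m_j}$ for each $j$.
\end{thm}

The third concerns determinants.

\begin{thm}[Andersson]\label{det}
Let $f$ be an $r\times m$ matrix over $\Ok_n$, $r\le m$, and let $F$ be the tuple
of its $r\times r$ minors. Every $\phi\in\Ok_n$ with
$|\phi|\le C|F|^{\min(n,m-r+1)}$ lies in $(F)$.
\end{thm}

\begin{remark}
The closest earlier work is \cite{LS}, see also the account in \cite{H}. From it
we take the plan of Section~\ref{powers}, which is to show that $\phi/t^r$ is a
regular function on the variety $tx=f(z)$ of the extended Rees algebra.
Proposition~\ref{ext} takes the place of the Jacobian theorem, whose proof is the
long part of that argument. The two ingredients of the proposition are
classical: Kronecker's determinant form of Lagrange's formula, and the fact that
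square integrable holomorphic forms of top degree have holomorphic traces,
cf.\ \cite{G}. With $W=1$ the proposition is a local, qualitative statement of
Ohsawa-Takegoshi-Manivel type, \cite{OT}, \cite{Man}, and Ohsawa, \cite{O},
deduced $L^2$-division from $L^2$-extension. What we add is the direct proof
assembled from these ideas, the count of columns that yields the bounds
involving $n$, and the choice of varieties in Sections~\ref{minors}
and~\ref{products}.
\end{remark}

Sections~\ref{interp} and~\ref{powers} contain the whole proof of
Theorem~\ref{bs}. The variations are proved in Sections~\ref{minors}
and~\ref{products}, and in Section~\ref{formula} we write out the division
formula that comes with the proof. We do not discuss the residue currents of
\cite{A} or their duality property.

\section{Extension by interpolation}\label{interp}

Besides elementary dimension theory we use two textbook facts.

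\smallskip
\noindent(A) \emph{Local parametrization}, \cite[\S3]{Ch},
\cite[Ch.~II, \S4]{D}. Let $X\ni0$ be an analytic set of pure dimension $d$ near
the origin of $\C^d\times\C^k$, let $X'\subset X$ be an analytic subset of smaller
dimension, and let $\Pi$ be the projection onto $\C^d$. Suppose that $0$ is
isolated in $X\cap\ker\Pi$. Then there are arbitrarily small neighborhoods
$U=U'\times U''$ of $0$, and nowhere dense analytic sets $\Sigma\subset U'$, with
the following properties. The set $X^\circ=(X\cap U)\setminus\Pi^{-1}\Sigma$ is a
manifold, dense in $X\cap U$ and disjoint from $X'$, and
$\Pi\colon X^\circ\to U'\setminus\Sigma$ is a locally biholomorphic covering with
finitely many sheets.

\smallskip
\noindent(B) \emph{Removable singularities}, \cite[Ch.~VIII, Lemma~7.3]{D}.
A square integrable function that is holomorphic outside a nowhere dense analytic
set extends holomorphically across it. (The reason is that no negative power in
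a Laurent series is square integrable.)

\smallskip
Write points of $\C\times\C^N$ as $p=(p_0,p')$. In a neighborhood of the origin,
let $g$ be a holomorphic $k$-tuple, $k\ge0$, let $Y$ be an analytic set, and put
$$
M=\{g=0\}\setminus Y.
$$
We assume that \emph{$\partial g/\partial p'$ has rank $k$ at each point of $M$}.
Then $M$ is a manifold of dimension $d=N+1-k$ on which $dp_0$ has no zeros. If
$(g,w)$ is a system of local coordinates at a point of $M$, and $dV$ denotes
Lebesgue measure, we set
\begin{equation}\label{nu}
d\nu=\frac{dV(w)}{|\det\partial(g,w)/\partial p|^{2}}.
\end{equation}
By the chain rule this measure on $M$ does not depend on $w$.

A \emph{Hefer matrix} for $g$ is a $k\times N$ matrix $h(p,q)$, holomorphic near
$(0,0)$, such that
\begin{equation}\label{hefer}
g(p)-g(q)=h(p,q)(p'-q')\quad\text{whenever } p_0=q_0.
\end{equation}
The mean value of $\partial g/\partial p'$ over the segment from $q$ to $p$ is an
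example. Differentiating \eqref{hefer}, we see that
$h(p,p)=\partial g/\partial p'$ for every choice of $h$.

\begin{prop}\label{ext}
Let $W\ge0$ be a continuous function such that all $k\times k$ minors of $h(p,q)$
are $O(W(p))$ for $p$ and $q$ near $0$. If $u$ is holomorphic on $M$ and
$$
\int_M|u|^2W^2\,d\nu<\infty,
$$
then there is a function $\tilde u$, holomorphic in a neighborhood $U$ of $0$ in
$\C\times\C^N$, that equals $u$ on $M\cap U$.
\end{prop}

\begin{proof}
The closure $X$ of $M$ is the union of the irreducible components of $\{g=0\}$
that are not contained in $Y$, and we may assume that $0\in X$. It has pure
dimension $d$, whereas $X\cap Y$ and $X\cap\{p_0=0\}$ have dimension at most
$d-1$. Hence, if $L$ is a generic $(d-1)\times N$ matrix, the kernel of the
surjection
$$
\Pi(p)=(p_0,Lp')
$$
meets $X$ near $0$ only at $0$. Take $U$, $\Sigma$, and $X^\circ\subset M$ from (A),
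with $X'=X\cap Y$, and consider the $N\times N$ determinant
$$
\Delta(p,q)=\det\begin{pmatrix}h(p,q)\\ L\end{pmatrix}.
$$
It is $O(W(p))$, by Laplace expansion. If $p\ne q$ are points of $X^\circ$ in the
same fibre of $\Pi$, then $\Delta(p,q)=0$, because by \eqref{hefer} the matrix
annihilates $p'-q'$. On the other hand, $\Delta(p,p)$ is up to sign the Jacobian
of $(g,\Pi)$, so it has no zeros on $X^\circ$. It follows that
\begin{equation}\label{lagrange}
\tilde u(q)=\sum_{p\in X^\circ,\ \Pi(p)=\Pi(q)}u(p)\,
\frac{\Delta(p,q)}{\Delta(p,p)}
\end{equation}
is holomorphic in $U\setminus\Pi^{-1}\Sigma$ and equals $u$ on $X^\circ$.

The number of terms in \eqref{lagrange} is bounded, and so is the set $U''$.
Using \eqref{nu} with $w=\Pi$, we therefore get
$$
\int_U|\tilde u|^2dV\le
C\int_{U'\setminus\Sigma}\ \sum_{p\in X^\circ,\ \Pi(p)=w}
\frac{|u(p)|^2W(p)^2}{|\Delta(p,p)|^2}\,dV(w)
=C\int_{X^\circ}|u|^2W^2d\nu .
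$$
By (B), $\tilde u$ extends holomorphically to $U$. It equals $u$ on $M\cap U$,
since $X^\circ$ is dense there.
\end{proof}

\section{Powers of an ideal}\label{powers}

\begin{proof}[Proof of Theorem~\ref{bs}]
We may assume that $f(0)=0$ and $f\not\equiv0$. Put $\mu=\min(m,n)$. With
variables $p=(t,z,x)\in\C\times\C^n\times\C^m$, where $t,z$ are small and $|x|<1$,
let
$$
g=tx-f(z),\qquad Y=\{t=0\},\qquad u=\phi(z)/t^r .
$$
Since $\partial g/\partial x=tI_m$, the rank condition holds. Moreover, $(t,z)$
are coordinates on $M$, they satisfy $|t|>|f(z)|$, and $d\nu=|t|^{-2m}dV(t,z)$.

Write $f(z)-f(\zeta)=a(z,\zeta)(z-\zeta)$ with a holomorphic $m\times n$ matrix
$a$. Then $h=(-a,\ tI_m)$ is a Hefer matrix. An $m\times m$ minor of $h$ takes at
most $\mu$ columns from $a$, so we can use $W=|t|^{m-\mu}$. Now
$$
\int_M|u|^2W^2d\nu\le
\int|\phi(z)|^2\int_{|t|>|f(z)|}\frac{dV(t)}{|t|^{2(\mu+r)}}\,dV(z)
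=C\int\frac{|\phi|^2\,dV}{|f|^{2(\mu+r-1)}},
$$
and the last integrand is bounded by hypothesis. Proposition~\ref{ext} thus gives
a function $\tilde u$, holomorphic in a neighborhood $U$ of $0$, such that
$$
\phi(z)=t^r\,\tilde u\big(t,z,f(z)/t\big)
$$
whenever $t\neq0$ and the argument lies in $U$. Fix a small $\rho>0$ and define, for
$(z,w)$ near the origin of $\C^n\times\C^m$, the holomorphic function
\begin{equation}\label{psi}
\Psi(z,w)=\frac1{2\pi i}\int_{|t|=\rho}t^{r-1}\,\tilde u(t,z,w/t)\,dt .
\end{equation}
Then $\Psi(z,f(z))=\phi(z)$. For $|\alpha|<r$, Cauchy's theorem gives
$$
\partial_w^\alpha\Psi(z,0)=\frac1{2\pi i}\int_{|t|=\rho}
t^{r-1-|\alpha|}\,\partial_x^\alpha\tilde u(t,z,0)\,dt=0 .
$$
Hence $\Psi\in(w)^r$, and setting $w=f(z)$ we get $\phi\in(f)^r$.
\end{proof}

\section{The ideal of maximal minors}\label{minors}

Let $f$ be an $r\times m$ matrix with $F\not\equiv0$, and put $\ell=m-r$. Where
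$F(z)\ne0$, the kernel $K_z$ of $f(z)$ has dimension $\ell$. We use the variables
$p=(z,y_1,\ldots,y_\ell)$, where $y_i\in\C^m$, $|y_i|<1$, and $p_0=z_1$, and we take
$$
g=\big(f(z)y_1,\ldots,f(z)y_\ell\big),\qquad Y=\{F(z)=0\}.
$$
Thus $M$ consists of the points with $F(z)\ne0$ and all $y_i\in K_z$. The rank
condition holds, since already $\partial g/\partial y$ has rank $r\ell$ there.

If $dV_z$ denotes Euclidean volume on $(K_z)^\ell$, then
\begin{equation}\label{nuK}
d\nu=|F(z)|^{-2\ell}\,dV_z(y)\,dV(z).
\end{equation}
To check this over a point $z^0$, choose a constant $\ell\times m$ matrix $Q$ such
that the columns of $Q^*$ form an orthonormal basis of $K_{z^0}$, and apply
\eqref{nu} with $w=(z,Qy_1,\ldots,Qy_\ell)$. The Jacobian of $(g,w)$ is, up to sign,
the $\ell$th power of $\det\binom{f}{Q}$. At $z^0$ we have $fQ^*=0$ and $QQ^*=I$,
so $|\det\binom fQ|^2=\det(ff^*)=|F|^2$ by the Cauchy-Binet formula.

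Let $\widehat F(z)\in\Lambda^\ell\C^m$ be the contraction of $e_1\w\ldots\w e_m$
with the $r$ rows of $f(z)$. Up to signs, its coefficients are the entries of $F$.
If $F(z)\ne0$, it spans the line $\Lambda^\ell K_z$, as one sees by completing the
rows to a basis of $(\C^m)^*$. So there is a holomorphic function $\theta$ on $M$,
multilinear and alternating in the $y_i$, such that
\begin{equation}\label{theta}
y_1\w\ldots\w y_\ell=\theta(z,y)\,\widehat F(z),\qquad |\theta|\le1/|F| .
\end{equation}
For $\ell=0$ the empty wedge product is $1$.

\begin{proof}[Proof of Theorem~\ref{det}]
If $n\le m-r+1$, apply Theorem~\ref{bs} to the tuple $F$. Otherwise
$|\phi|\le C|F|^{\ell+1}$, and we may assume that $F\not\equiv0$. Take
$u=\phi\theta$, any Hefer matrix, and $W=1$. By \eqref{nuK} and \eqref{theta},
$$
\int_M|u|^2d\nu\le C\int\frac{|\phi|^2\,dV}{|F|^{2(\ell+1)}}<\infty ,
$$
so $u$ has a holomorphic extension $\tilde u$. The expression
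$$
\frac{\partial^\ell}{\partial\lambda_1\cdots\partial\lambda_\ell}\,
\tilde u(z,\lambda_1y_1,\ldots,\lambda_\ell y_\ell)\Big|_{\lambda=0}
$$
is multilinear on $(\C^m)^\ell$ and holomorphic in $z$. Since $u$ is multilinear
and alternating, this expression and its alternating part both equal $u$ on $M$.
The alternating part is a linear form $\psi(z)$ on $\Lambda^\ell\C^m$, and
\eqref{theta} gives $\theta\,\psi(\widehat F)=\theta\phi$ on $M$. Letting the
$y_i$ be a basis of $K_z$, we find that $\phi=\psi(\widehat F)$ where $F\neq0$, and
by continuity everywhere near $0$. Thus $\phi\in(F)$.
\end{proof}

\section{Product ideals}\label{products}

\begin{proof}[Proof of Theorem~\ref{prod}]
We may assume that no $f_j$ vanishes identically. Regard each $f_j$ as a matrix
with one row, and make the construction of Section~\ref{minors} for all of them
together. The variables are then $z$ and $y_{ji}\in\C^{m_j}$, $1\le i\le m_j-1$,
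with $p_0=z_1$, and
$$
g_{ji}=f_j(z)\,y_{ji},\qquad Y=\bigcup_j\{f_j(z)=0\},\qquad
u=\phi\,\theta_1\cdots\theta_r .
$$
As before, $|\theta_j|\le1/|f_j|$ and
$d\nu=\prod_j|f_j|^{-2(m_j-1)}\,dV_z(y)\,dV(z)$.

We have
$$
g_{ji}(z,y)-g_{ji}(\zeta,\eta)=
f_j(z)(y_{ji}-\eta_{ji})+\big(f_j(z)-f_j(\zeta)\big)\eta_{ji},
$$
and for $z_1=\zeta_1$ the last term is a holomorphic combination of
$z_2-\zeta_2,\ldots,z_n-\zeta_n$. So there is a Hefer matrix whose row $ji$ is
$O(|f_j(z)|)$, except in the $n-1$ columns that belong to $z_2,\ldots,z_n$. Each
term in the expansion of a maximal minor takes one entry from every row, in
distinct columns. If $\alpha_j$ of the rows belonging to $f_j$ use the
exceptional columns, then
\begin{equation}\label{alpha}
0\le\alpha_j\le m_j-1,\qquad \alpha_1+\cdots+\alpha_r\le n-1 .
\end{equation}
We can therefore take $W=\max_\alpha\prod_j|f_j|^{m_j-1-\alpha_j}$, with $\alpha$
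subject to \eqref{alpha}, and then
$$
\int_M|u|^2W^2d\nu\le C\int\max_\alpha
\frac{|\phi|^2}{|f_1|^{2(\alpha_1+1)}\cdots|f_r|^{2(\alpha_r+1)}}\,dV .
$$
The hypothesis, with $s_j=\alpha_j+1$, says exactly that this integrand is bounded.
Hence $u$ extends holomorphically. As in the previous proof, we take the
multilinear part of the extension, and alternate it in
$y_{j1},\ldots,y_{j,m_j-1}$ for each $j$. The result is a linear form $\psi(z)$ on
$\bigotimes_j\Lambda^{m_j-1}\C^{m_j}$, holomorphic in $z$, such that
$\phi=\psi(\widehat f_1\otimes\cdots\otimes\widehat f_r)$. Thus
$\phi\in(f_1)\cdots(f_r)$.
\end{proof}

The remaining variation needs no further analysis.

\begin{proof}[Proof of Theorem~\ref{ci}]
By Theorem~\ref{bs}, $\phi$ belongs to each $(f_j)$, so it suffices to see that
$\bigcap_j(f_j)=\prod_j(f_j)$. Let $w_j$ be disjoint blocks of $m_j$ variables. In
the ring $\C\{w\}$ of convergent power series we have
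$\bigcap_j(w_j)=\prod_j(w_j)$, since both sides consist of the series in which
every monomial contains a variable from each block. Substituting $f_j$ for $w_j$
gives a local homomorphism $\C\{w\}\to\Ok_n$ of regular local rings. By hypothesis
its closed fibre has dimension $n-\sum m_j$, the difference of the dimensions of
the two rings, so it is flat, \cite[Theorem~23.1]{Mat}. Finally, extension of ideals
always preserves products, and for a flat homomorphism it also preserves finite
intersections, \cite[Theorem~7.4]{Mat}.
\end{proof}

\section{An explicit division formula}\label{formula}

We return to Section~\ref{powers} and write the linear map from the proof of
Proposition~\ref{ext} as $L(z,x)=Az+Bx$, where $A$ is $n\times n$ and $B$ is
$n\times m$. Block elimination gives $\Delta=\pm t^{m-n}\det(tA+Ba)$, and
$a(\zeta,\zeta)$ is the Jacobian matrix $f'(\zeta)$. Inserting \eqref{lagrange} in
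\eqref{psi}, we obtain
$$
\Psi(z,w)=\frac1{2\pi i}\int_{|t|=\rho}\ \sum_\zeta\phi(\zeta)\,
\frac{\det\big(tA+Ba(\zeta,z)\big)}{\det\big(tA+Bf'(\zeta)\big)}\ \frac{dt}{t}.
$$
The sum runs over the finitely many solutions $\zeta$ of
$$
tA\zeta+Bf(\zeta)=tAz+Bw
$$
with $(t,\zeta,f(\zeta)/t)\in U$, and over $\Sigma$ it is defined by continuity.
Under the hypothesis of Theorem~\ref{bs}, Taylor's formula in $w$ now gives
$\phi=\sum_{|\alpha|=r}\psi_\alpha f^\alpha$ with the holomorphic coefficients
$$
\psi_\alpha(z)=\frac{r}{\alpha!}\int_0^1(1-s)^{r-1}\,
(\partial_w^\alpha\Psi)\big(z,sf(z)\big)\,ds .
$$

\end{document}
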